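\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[T1]{fontenc}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\qed}{\hfill $\Box$}

\title{Cyclotomic polynomials with few jumps or few terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\def\thefootnote{}
\footnote{{\it Mathematics Subject Classification (2020)}. 11B83, 11C08, 11N05}}

\begin{abstract}
\noindent Let $n$ be a product of three distinct odd primes and let $J_n$ count the coefficients of the cyclotomic polynomial $\Phi_n(x)$ that exceed their predecessor. Bzd\k{e}ga proved that $J_n>n^{1/3}$ and left open whether this exponent is optimal. We show unconditionally that $J_n\ll n^{1/3}$ for infinitely many $n$. The best exponent known before was $7/8$. We also show that $\Phi_n(x)$ has more than $n^{1/2}$ nonzero coefficients, improving the exponent $1/3$, and that this is optimal up to a constant factor. The minimal order of the number of nonzero coefficients is likewise $n^{1/2}$ for products of two or four distinct odd primes.
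\end{abstract}

\section{Introduction}
For $n>1$ write the $n$th cyclotomic polynomial as
\begin{equation}\label{def}
\Phi_n(x)=\prod_{d|n}(1-x^d)^{\mu(n/d)}=\sum_{j\in\mathbb Z}a_n(j)x^j,
\end{equation}
and put $\Phi_1(x)=x-1$. Throughout, $n$ is odd and squarefree. Its number of prime factors is its {\it order}, and the integers of order two and three are called {\it binary} and {\it ternary}.

Besides being small in many cases, the coefficients $a_n(j)$ can vanish, or remain constant, over long stretches. The first phenomenon is measured by the number $\theta_n$ of nonzero coefficients. For ternary $n$ the second has an equally natural measure. Gallot and Moree \cite{GM} showed that in this case $|a_n(j)-a_n(j-1)|\le 1$ for all $j$, and Bzd\k{e}ga \cite{Bz2} introduced the number of {\it jumps}
$$J_n=\#\{j\in\mathbb Z: a_n(j)=a_n(j-1)+1\}.$$

How small can $J_n$ and $\theta_n$ be? We determine the minimal order of $J_n$, which settles a problem of Bzd\k{e}ga (Theorem \ref{main}), and the minimal order of $\theta_n$ for $n$ of order two, three and four (Theorem \ref{terms}).

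\section{Tools}
Let $w(f)$ be the number of nonzero coefficients of a Laurent polynomial $f$. Clearly $w(f+g)\le w(f)+w(g)$ and $w(fg)\le w(f)w(g)$. For ternary $n$ the coefficients of $(1-x)\Phi_n(x)$ lie in $\{-1,0,1\}$ and have sum zero, so
\begin{equation}\label{Jw}
2J_n=w\big((1-x)\Phi_n(x)\big).
\end{equation}
We abbreviate $[a](x)=1+x+\cdots+x^{a-1}$. We shall use the inverse cyclotomic polynomial $\Psi_m(x)=(x^m-1)/\Phi_m(x)$, whose zeros are the non-primitive $m$th roots of unity, and in particular its binary case (see Moree \cite{Mo}): for primes $p<q$,
\begin{equation}\label{psi}
\Psi_{pq}(x)=(x^q-1)\,[p](x).
\end{equation}

Our lower bounds rest on two simple observations, the first of which is standard in the theory of vanishing sums of roots of unity (cf.\ \cite{Le}).

\begin{Lem}\label{classes}
Let $n=Mr$ with $r$ a prime not dividing $M$. If a polynomial $f$ vanishes at all primitive $n$th roots of unity, but not at some primitive $M$th root of unity $\zeta$, then $w(f)\ge r$. In particular $\theta_n\ge r$.
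\end{Lem}
{\it Proof}. Write $f=\sum f_jx^j$. For every integer $t$ we have
$$\sum_{j\equiv t\ ({\rm mod}\ r)}f_j\zeta^j=\frac1r\sum_{\xi^r=1}\xi^{-t}f(\zeta\xi)=\frac{f(\zeta)}{r}\ne0.$$
So every residue class modulo $r$ contains an exponent of $f$.\qed

\begin{Lem}\label{fold}
Let $n=Mr$, let $G$ be a polynomial and let $\overline G$ be its remainder modulo $x^M-1$. Then $w\big([r](x^M)G(x)\big)\ge r\,w(\overline G)$.
\end{Lem}
{\it Proof}. Reducing exponents modulo $n$ does not increase $w$. It turns the product into $[r](x^M)\overline G(x)$, which has exactly $r\,w(\overline G)$ terms.\qed

\subsection{Linked primes}
We call distinct primes $u,v$ {\it $A$-linked} if $|au-bv|=1$ for some integers $1\le a,b\le A$. If $n$ has order at least two, let $\lambda(n)$ be the least $A$ such that any two prime factors of $n$ are $A$-linked. If $p_1$ and $p_k$ are the least and the largest of the $k$ prime factors of $n$, then
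\begin{equation}\label{size}
p_k\le\lambda(n)p_1+1\le 2\lambda(n)\,n^{1/k}.
\end{equation}

\begin{Lem}\label{carlitz}
Distinct odd primes $u,v$ are $A$-linked with $A=\theta_{uv}/\min(u,v)$.
\end{Lem}
{\it Proof}. Let $u'\in[1,v-1]$ be the inverse of $u$ modulo $v$, and $v'\in[1,u-1]$ the inverse of $v$ modulo $u$. Then $uu'+vv'=uv+1$, and Carlitz \cite{Ca} proved that $\theta_{uv}=2u'v'-1$. By symmetry we may assume $vv'\ge uu'$. Then $2v'\ge u+1$, and so $\theta_{uv}\ge uu'$. Hence both products in the relation $u'u-(u-v')v=1$ are at most $\theta_{uv}$.\qed\\

\noindent We shall need many integers $n$ with $\lambda(n)$ bounded. They come from sets of integers in which the difference of any two elements divides both. Such sets were introduced by Heath-Brown \cite{HB} and used by Hildebrand \cite{Hi} to study consecutive integers. Goldston, Graham, Pintz and Y{\i}ld{\i}r{\i}m \cite{GGPY} combined the same device with a sieve for almost prime values of linear forms. We use the usual construction, with an extra condition on the $\ell$-adic valuations $\nu_\ell$.

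\begin{Lem}\label{special}
Let $K\ge1$ and let $m$ be squarefree. There are positive integers $c_1<\cdots<c_K$ such that, for all $i<j$, the difference $c_j-c_i$ divides $c_i$, and $\nu_\ell(c_i)\ne\nu_\ell(c_j)$ for every prime $\ell|m$.
\end{Lem}
{\it Proof}. For $K=1$ take $c_1=1$. Given $c_1,\ldots,c_K$, put $L=mc_1\cdots c_K$ and consider
$$L<L+c_1<\cdots<L+c_K.$$
The difference $c_i$ divides $L$. The difference $c_j-c_i$ divides $c_i$, hence also $L+c_i$. For $\ell|m$ we have $\nu_\ell(L)>\nu_\ell(c_i)=\nu_\ell(L+c_i)$, so the $K+1$ valuations are distinct.\qed\\

\noindent The only deep result that we use is the following case of the Maynard--Tao theorem \cite{Ma1}. In this quantitative form it is contained in \cite[Theorem 3.1]{Ma2}, applied to the set of all integers and the set of all primes, for which the hypothesis of that theorem follows from the Bombieri--Vinogradov theorem. The forms $c_it+1$ are admissible because their product equals $1$ at $t=0$.

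\begin{Lem}[Maynard, Tao]\label{MT}
For every $h\ge2$ there is an integer $K=K(h)$ with the following property. If $c_1,\ldots,c_K$ are distinct positive integers and $T$ is sufficiently large, then there are $\gg T/(\log T)^K$ integers $t\in[T,2T]$ for which at least $h$ of the numbers $c_it+1$ are prime. The implied constant may depend on the $c_i$.
\end{Lem}

\noindent One cannot prescribe which of the $c_it+1$ are prime. Lemma \ref{special} ensures that every choice is suitable.

\begin{Lem}\label{linked}
Let $h\ge2$, let $m$ be squarefree and put $K=K(h)$. There is a constant $A=A(h,m)$ such that, for all large $Y$, there are $\gg_{h,m}Y/(\log Y)^K$ tuples of primes $2m<p_1<\cdots<p_h\le Y$ in which every pair $i<j$ satisfies a relation
$$ap_i-bp_j=1,\qquad 1\le a,b\le A,\qquad m\,|\,ab.$$
\end{Lem}
{\it Proof}. Take $c_1,\ldots,c_K$ from Lemma \ref{special} and put $A=c_K$. For $i<j$ the integers $a=c_j/(c_j-c_i)$ and $b=c_i/(c_j-c_i)$ satisfy
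$$a(c_it+1)-b(c_jt+1)=a-b=1$$
for all $t$. For every prime $\ell|m$ we have $\nu_\ell(a)\ne\nu_\ell(b)$, and so $m|ab$. Now apply Lemma \ref{MT} with $T=Y/(3c_K)$. For large $Y$ the resulting primes lie in $(2m,Y]$. Each tuple arises from at most $K$ values of $t$, since $p_1=c_it+1$ for some $i$.\qed

\section{Bzd\k{e}ga's problem on jumps}
Bzd\k{e}ga \cite{Bz2} expressed $J_{pqr}$ in terms of the inverses of $p,q,r$ modulo one another, and deduced that $J_n>n^{1/3}$ for all ternary $n$. He left open whether, for each $\varepsilon>0$, one has $J_n<n^{1/3+\varepsilon}$ infinitely often. He showed that this would follow if $t$, $6t-1$ and $12t-1$ were simultaneously prime for infinitely many $t$, which is an unproved case of the prime tuples conjecture. Camburu, Ciolan, Luca, Moree and Shparlinski \cite[Theorem 4.1]{CCLMS} used bounds for exponential sums to prove unconditionally that $J_n\le n^{7/8+o(1)}$ infinitely often.

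We answer the question affirmatively, and without the $\varepsilon$.

\begin{Thm}\label{main}
There is an absolute constant $C$ such that
\begin{equation}\label{few}
J_n\le Cn^{1/3}
\end{equation}
for infinitely many ternary $n$. More precisely, for large $X$ the number $N(X)$ of ternary $n\le X$ that satisfy {\rm(\ref{few})} obeys
$$\frac{X^{1/3}}{(\log X)^{K(3)}}\ll N(X)\ll X^{1/3}.$$
\end{Thm}

\begin{cor}
As $n$ runs over the ternary integers, $1\le\liminf J_n/n^{1/3}<\infty$.
\end{cor}

\noindent We derive Theorem \ref{main} from two results which together show that $J_n/n^{1/3}$ is bounded precisely when $\lambda(n)$ is. The first holds in every order. For $n=p_1\cdots p_k$ with $k\ge2$ and $p_1<\cdots<p_k$, put
$$P_n(x)=\frac{(1-x^n)\prod_{i<j}(1-x^{n/(p_ip_j)})}{\prod_i(1-x^{n/p_i})}.$$
These polynomials were studied by Liu \cite{Liu}. By (\ref{def}) we have
\begin{equation}\label{P23}
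P_{pq}(x)=\Phi_{pq}(x),\qquad P_{pqr}(x)=(1-x)\Phi_{pqr}(x).
\end{equation}
For $k=2$ the splitting in the next proof is a variant of the classical decomposition of $\Phi_{pq}(x)$ in \cite{Le,LL}. Related decompositions of $P_n(x)$ occur in \cite{Liu}.

\begin{Thm}\label{upper}
Put $e=\binom k2$. Then
$$p_k\le w(P_n)\le 2^{(k-1)^2}\lambda(n)^{e}\,p_k.$$
\end{Thm}
{\it Proof}. Put $A=\lambda(n)$ and $X_i=x^{n/p_i}$. Given two indices, name them $i$ and $j$ in such a way that $ap_i-bp_j=1$ with $1\le a,b\le A$. Then $x^{n/(p_ip_j)}=X_j^aX_i^{-b}$, and therefore
\begin{equation}\label{split}
1-x^{n/(p_ip_j)}=X_i^{-b}\,[a](X_j)\,(1-X_j)-X_i^{-b}\,[b](X_i)\,(1-X_i).
\end{equation}
Multiply the $e$ identities (\ref{split}) and expand. We obtain $2^e$ summands of the form
$$F(x)\prod_{i=1}^k(1-X_i)^{e_i},\qquad w(F)\le A^e,\qquad e_1+\cdots+e_k=e,$$
where $F$ is a Laurent polynomial. Every pair of indices contributes a factor to one of its two members. Hence in each summand {\it at most one $e_i$ is zero}.

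Now multiply a summand by $(1-x^n)/\prod_i(1-X_i)$. If no $e_i$ is zero, the result is the product of $F$ and $e-k+1$ binomials. If $e_j=0$, it is the product of $F$, of $e-k+1$ binomials and of
$$\frac{1-x^n}{1-X_j}=[p_j](X_j).$$
In both cases it is a Laurent polynomial with at most $2^{e-k+1}A^ep_k$ terms. Since $2e-k+1=(k-1)^2$, the upper bound follows.

At a primitive $n$th root of unity, the only factor in the definition of $P_n$ that vanishes is $1-x^n$. At a primitive $(n/p_k)$th root of unity, only $1-x^n$ and $1-X_k$ vanish, and their simple zeros cancel. Lemma \ref{classes} now gives the lower bound.\qed

\begin{Thm}\label{both}
For every ternary $n$ we have
$$\frac12\,\lambda(n)^{1/3}\le\frac{J_n}{n^{1/3}}\le16\,\lambda(n)^4.$$
\end{Thm}
{\it Proof}. Let $n=pqr$ with $p<q<r$. By (\ref{Jw}), (\ref{P23}) and Theorem \ref{upper},
\begin{equation}\label{rJ}
r\le 2J_n\le16\lambda(n)^3r.
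\end{equation}
Together with (\ref{size}) this gives the upper bound.

For the lower bound, let $s,u,v$ be the three primes in any order. By (\ref{def}),
$$(1-x^{uv})(1-x)\Phi_n(x)=\Phi_{uv}(x^s)\,(1-x^u-x^v+x^{u+v}).$$
The only possible congruences modulo $s$ among $0,u,v,u+v$ are $u\equiv v$ and $u+v\equiv0$. They cannot both hold, because $s\nmid 2u$. So at least two of these four exponents are alone in their residue classes, and the right hand side has at least $2\theta_{uv}$ terms. The left hand side has at most $4J_n$ terms. Thus $\theta_{uv}\le2J_n$ for all three pairs $u,v$. By Lemma \ref{carlitz} and (\ref{rJ}),
$$\lambda(n)\le\frac{2J_n}{p}=\frac{2J_n\,qr}{n}\le\frac{(2J_n)^3}{n},$$
as required.\qed\\

\noindent{\it Proof of Theorem} \ref{main}. Apply Lemma \ref{linked} with $h=3$, $m=1$ and $Y=X^{1/3}$. It gives $\gg X^{1/3}/(\log X)^{K(3)}$ ternary integers $n\le X$ with $\lambda(n)\le A(3,1)$. By Theorem \ref{both} they satisfy (\ref{few}) with $C=16A(3,1)^4$.

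Conversely, suppose that $n=pqr\le X$ satisfies (\ref{few}), with $p$ its least prime factor. Then $\lambda(n)\le8C^3$ by Theorem \ref{both}. So $q$ and $r$ are both of the form $(ap\pm1)/b$ with $a,b\le8C^3$. This leaves $O(1)$ possibilities for each $p\le X^{1/3}$.\qed\\

\noindent{\tt Remark}. In the same way, Lemma \ref{linked}, Theorem \ref{upper} and (\ref{size}) show that the minimal order of $w(P_n)$ among the integers of order $k$ is $n^{1/k}$, for every $k\ge2$. The constants obtained are very large, and we do not determine the value of $\liminf J_n/n^{1/3}$.

\section{The number of nonzero coefficients}
For binary $n$ one has $\theta_n>n^{1/2}$, for instance by Lemma \ref{classes}. Lenstra \cite{Le} found infinitely many binary $n$ with $\theta_n<n^{8/13+\varepsilon}$. Bzd\k{e}ga \cite{Bz1} lowered the exponent to $1/2+\varepsilon$ by means of Hildebrand's theorem \cite{Hi}, and Fouvry \cite{Fo} studied the number of such $n$. For ternary $n$, exact formulas for $\theta_n$ are known in special families, see for example \cite{AHL}. The general bound $\theta_n>n^{1/3}$ is in \cite[Corollary 1.2]{Bz2}. It turns out that the true exponent is again $1/2$.

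\begin{Thm}\label{terms}$~$\\
{\rm 1)} If $n$ is ternary, then $\theta_n>n^{1/2}$.\\
{\rm 2)} There is an absolute constant $c>0$ such that $\theta_n\ge cn^{1/2}$ for all $n$ of order four.\\
{\rm 3)} For every odd squarefree $m\ge1$ there is a constant $C_m$ such that $\theta_n\le C_mn^{1/2}$ for infinitely many $n=mqr$, where $q<r$ are odd primes not dividing $m$.
\end{Thm}

\begin{cor}
Let $k\in\{2,3,4\}$. As $n$ runs over the odd squarefree integers of order $k$, we have $0<\liminf\theta_n/n^{1/2}<\infty$.
\end{cor}

\noindent We prove the three parts in turn.

\subsection{Order three}
The connection between $\Phi_{pqr}(x)$ and the polynomial (\ref{psi}) also underlies Kaplan's formula for ternary coefficients \cite{Ka}. Here we use it to reduce the problem to comparing $\Psi_{pq}(x)$ with one of its cyclic shifts.

\begin{Thm}\label{ternary}
Let $p<q<r$ be odd primes and let $\rho$ be the distance from $r$ to the nearest multiple of $pq$. Then
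$$\theta_{pqr}\ge\frac34\,r\min(p,\rho).$$
\end{Thm}
{\it Proof}. By (\ref{def}) and (\ref{psi}),
$$(1-x^{pr})(1-x^{qr})\Phi_{pqr}(x)=[r](x^{pq})\,(x^r-1)\Psi_{pq}(x).$$
Lemma \ref{fold} gives $4\theta_{pqr}\ge rW$, where $W$ is the number of terms in the remainder of $(x^r-1)\Psi_{pq}(x)$ modulo $x^{pq}-1$.

Regard exponents as elements of $\mathbb Z/pq\mathbb Z$ and put $I=\{0,\ldots,p-1\}$. The coefficients of $\Psi_{pq}$ are $-1$ on $I$, are $1$ on the disjoint set $I+q$, and vanish elsewhere. Let $S$ be the symmetric difference of $I$ and $I+r$. Then
$$W=|S\cup(S+q)|,\qquad |S|=2\min(p,\rho).$$
A residue class modulo $q$ meets each of $I$ and $I+r$ at most once, so it contains $j\le2$ elements of $S$. Adding $q$ permutes the $p\ge3$ elements of the class cyclically. If $j>0$, these $j$ elements therefore do not form an invariant set, and the class contains at least $j+1\ge3j/2$ elements of $S\cup(S+q)$. Summing over the classes gives $W\ge3\min(p,\rho)$.\qed\\

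\noindent{\it Proof of part} 1 {\it of Theorem} \ref{terms}. By Theorem \ref{ternary} it suffices to check that
$$9r\min(p,\rho)^2>16pq.$$
If $\rho\ge p$, the left hand side is at least $27pr>16pq$. If $\rho<p$, the multiple of $pq$ nearest to $r$ is positive. For $2\le\rho<p$ we thus have $r>pq-p>pq/2$, and the left hand side exceeds $18pq$. For $\rho=1$ the multiple is even, because $r$ is odd. Then $9r\ge18pq-9>16pq$.\qed\\

\noindent{\tt Remark}. Few jumps do not imply few terms. If $n=pqr$ is large and satisfies (\ref{few}), then all three primes are $\asymp n^{1/3}$ by (\ref{rJ}). Hence $\rho\ge p$, and Theorem \ref{ternary} gives $\theta_n\gg n^{2/3}$.

\subsection{Order four}
With a fourth prime we replace the count of $W$ by Parseval's identity. We write $\|\alpha\|$ for the distance from $\alpha$ to the nearest integer, and recall that $|1-e^{2\pi i\alpha}|\ge4\|\alpha\|$. All implied constants in this subsection are absolute.

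\begin{Lem}\label{four}
Let $n=spqr$ be a product of four distinct odd primes with $p<q$. If the distance from $r$ to the nearest multiple of $pq$ is at least $p/2$, then $\theta_n\gg pr$.
\end{Lem}
{\it Proof}. Put $\eta=1/180$. Since $\theta_n\ge r$, we may assume $p\ge1/\eta$. Put $M=spq$. By (\ref{def}), the product of $\Phi_n(x)$ with the six binomials $1-x^d$, $d\in\{p,q,r,pqr,spr,sqr\}$, equals $[r](x^M)G(x)$, where $G(x)=U(x^s)V(x)$ and
\begin{align*}
U(y)&=(y^r-1)\Psi_{pq}(y)=[p](y)(1-y^q)(1-y^r),\\
V(x)&=(1-x)(1-x^{pq})(1-x^{pr})(1-x^{qr}).
\end{align*}
So $64\theta_n\ge r\,w(\overline G)$ by Lemma \ref{fold}. The polynomial $G$ is a signed sum of $64$ shifts of $[p](x^s)$, and the exponents of $[p](x^s)$ are distinct modulo $M$. Hence the coefficients of $\overline G$ have absolute value at most $64$. By Parseval's identity,
\begin{equation}\label{parseval}
w(\overline G)\gg\frac1M\sum_{y^{pq}=1}|U(y)|^2\sum_{x^s=y}|V(x)|^2.
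\end{equation}

We keep only the points $y_j=e^{2\pi ij/(pq)}$ with $|j|<q/2$. Put $\alpha=\|r/(pq)\|$. By hypothesis $\alpha\ge1/(2q)$, and so $\sin\pi\alpha\ge3/(2q)$. It follows that
$$\sum_{|j|<q/2}|1-y_j^r|^2=2q-2\,\frac{\sin\pi q\alpha}{\sin\pi\alpha}\ge\frac{2q}3.$$
Call $j$ {\it good} if each of $\|j/p\|$, $\|rj/p\|$ and $\|rj/q\|$ is at least $\eta$. Each of the first two conditions excludes at most $2\eta p+1\le3\eta p$ classes modulo $p$, and each such class contains at most $2q/p$ of our integers $j$. The third condition excludes at most $3\eta q$ of them. So at most $15\eta q=q/12$ values of $j$ are not good. Every summand above is at most $4$, and therefore the good $j$ contribute at least $q/3$. For good $j$ we also have
$$|[p](y_j)|=\left|\frac{\sin(\pi j/q)}{\sin(\pi j/(pq))}\right|\ge\frac{2p}{\pi},\qquad|1-y_j^q|\ge4\eta.$$
Consequently
\begin{equation}\label{Ubound}
\sum_{j\ {\rm good}}|U(y_j)|^2\gg p^2q.
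\end{equation}

Now fix a good $j$ and put $\delta=\eta/3$. We claim that at least $s/5$ of the $s$ solutions $x=e^{2\pi i\beta}$ of $x^s=y_j$ satisfy
$$\|d\beta\|\ge\delta\quad\hbox{for all }d\in\{1,pq,pr,qr\}.$$
Each of these $d$ is coprime to $s$. So $x^d$ runs over $s$ equally spaced points of the unit circle, and the condition for $d$ excludes at most $\lceil2\delta s\rceil=\lceil s/270\rceil$ solutions. For $s\ge5$ this is at most $s/5$, and the claim follows. For $s=3$ we have
$$3\|pr\beta\|\ge\|rj/q\|\ge\eta,\qquad 3\|qr\beta\|\ge\|rj/p\|\ge\eta.$$
Thus only $d=1$ and $d=pq$ can exclude a solution, and at least one of the three solutions remains. This proves the claim.

It follows that $\sum_{x^s=y_j}|V(x)|^2\gg s$ for good $j$. Inserting this and (\ref{Ubound}) into (\ref{parseval}), we obtain $w(\overline G)\gg sp^2q/M=p$.\qed\\

\noindent{\it Proof of part} 2 {\it of Theorem} \ref{terms}. Let $n=p_1p_2p_3r$ with $p_1<p_2<p_3<r$. For $i=1,2$ let $\rho_i$ be the residue of $r$ modulo $p_ip_3$ of least absolute value.

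If $|\rho_2|\ge p_2/2$, then Lemma \ref{four} with $(p,q)=(p_2,p_3)$ gives $\theta_n\gg p_2r>n^{1/2}$. So assume $|\rho_2|<p_2/2$. Then $r-\rho_2$ is a positive multiple of $p_2p_3$, and $r>p_2p_3/2$.

If $|\rho_1|\ge p_1/2$, then Lemma \ref{four} with $(p,q)=(p_1,p_3)$ gives $\theta_n\gg p_1r$. This suffices, because $(p_1r)^2>p_1n/2>n$.

In the remaining case $|\rho_1-\rho_2|<p_3$ and $\rho_1\equiv\rho_2\pmod{p_3}$. Hence $\rho_1=\rho_2$, and $r-\rho_1$ is a positive multiple of $p_1p_2p_3$. Then $r>p_1p_2p_3/2$, and Lemma \ref{classes} gives $\theta_n\ge r>(n/2)^{1/2}$.\qed

\subsection{Sparse polynomials of every order}
Here we need the condition $m|ab$ in Lemma \ref{linked}.\\

\noindent{\it Proof of part} 3 {\it of Theorem} \ref{terms}. By Lemma \ref{linked} with $h=2$, there are fixed positive integers $a,b$ with $m|ab$ such that $aq-br=1$ for infinitely many pairs of primes $2m<q<r$. Since $a$ and $b$ are coprime, each prime factor of $m$ divides exactly one of them. Consider the Laurent polynomial
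$$R(y,z)=\Phi_m(y^az^{-b})\,\Psi_m(y)\,\Psi_m(z).$$
It vanishes whenever $y^m=z^m=1$. This is clear if $y$ or $z$ is not a primitive $m$th root of unity. If both are primitive, then for each prime $\ell|m$ exactly one of $y^a$ and $z^{-b}$ has order divisible by $\ell$. So $y^az^{-b}$ is primitive, and the first factor vanishes.

Reduce the exponents of $R$ modulo $m$. The result has degree less than $m$ in each variable and vanishes on an $m\times m$ grid, so it is zero. Therefore
$$R(y,z)=(y^m-1)F(y,z)+(z^m-1)H(y,z),$$
with Laurent polynomials $F,H$ that do not depend on $q$ and $r$. Substitute $y=x^q$ and $z=x^r$, so that $y^az^{-b}=x$. We find
$$\Phi_{mqr}(x)=\frac{\Phi_m(x^{qr})\,\Phi_m(x)}{\Phi_m(x^q)\,\Phi_m(x^r)}
=\Phi_m(x^{qr})\left(\frac{F(x^q,x^r)}{x^{mr}-1}+\frac{H(x^q,x^r)}{x^{mq}-1}\right).$$
Expand the right hand side as a Laurent series at $x=0$. All its exponents lie in the union of at most $\theta_mw(F)$ classes modulo $mr$ and at most $\theta_mw(H)$ classes modulo $mq$. They also lie in $[0,mqr)$. Hence
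$$\theta_{mqr}\le\theta_m\big(w(F)\,q+w(H)\,r\big).$$
Since $q<r<aq$, the right hand side is $\ll_m(mqr)^{1/2}$.\qed\\

\noindent{\tt Remark}. Part 3 shows that no lower bound growing faster than $n^{1/2}$ holds in any order $k\ge2$. We have not proved that $\theta_n\gg_k n^{1/2}$ for $k\ge5$.

\begin{thebibliography}{99}
\bibitem{AHL} A. Al-Kateeb, H. Hong and E. Lee, Explicit expression for a family of ternary cyclotomic polynomials, arXiv:1801.01186.
\bibitem{Bz1} B. Bzd\k{e}ga, Sparse binary cyclotomic polynomials, {\it J. Number Theory} {\bf 132} (2012), 410--413.
\bibitem{Bz2} B. Bzd\k{e}ga, Jumps of ternary cyclotomic coefficients, {\it Acta Arith.} {\bf 163} (2014), 203--213; arXiv:1301.7174.
\bibitem{CCLMS} O.-M. Camburu, E.-A. Ciolan, F. Luca, P. Moree and I. E. Shparlinski, Cyclotomic coefficients: gaps and jumps, {\it J. Number Theory} {\bf 163} (2016), 211--237; arXiv:1507.07098.
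\bibitem{Ca} L. Carlitz, The number of terms in the cyclotomic polynomial $F_{pq}(x)$, {\it Amer. Math. Monthly} {\bf 73} (1966), 979--981.
\bibitem{Fo} \'E. Fouvry, On binary cyclotomic polynomials, {\it Algebra Number Theory} {\bf 7} (2013), 1207--1223.
\bibitem{GM} Y. Gallot and P. Moree, Neighboring ternary cyclotomic coefficients differ by at most one, {\it J. Ramanujan Math. Soc.} {\bf 24} (2009), 235--248.
\bibitem{GGPY} D. A. Goldston, S. W. Graham, J. Pintz and C. Y. Y{\i}ld{\i}r{\i}m, Small gaps between almost primes, the parity problem, and some conjectures of Erd\H{o}s on consecutive integers, {\it Int. Math. Res. Not.} (2011), 1439--1450.
\bibitem{HB} D. R. Heath-Brown, The divisor function at consecutive integers, {\it Mathematika} {\bf 31} (1984), 141--149.
\bibitem{Hi} A. Hildebrand, On a conjecture of Balog, {\it Proc. Amer. Math. Soc.} {\bf 95} (1985), 517--523.
\bibitem{Ka} N. Kaplan, Flat cyclotomic polynomials of order three, {\it J. Number Theory} {\bf 127} (2007), 118--126.
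\bibitem{LL} T. Y. Lam and K. H. Leung, On the cyclotomic polynomial $\Phi_{pq}(X)$, {\it Amer. Math. Monthly} {\bf 103} (1996), 562--564.
\bibitem{Le} H. W. Lenstra, Jr., Vanishing sums of roots of unity, in: {\it Proceedings, Bicentennial Congress Wiskundig Genootschap, Part II}, Math. Centre Tracts {\bf 101}, Amsterdam, 1979, 249--268.
\bibitem{Liu} R. I. Liu, Coefficients of a relative of cyclotomic polynomials, {\it Acta Arith.} {\bf 165} (2014), 301--325.
\bibitem{Ma1} J. Maynard, Small gaps between primes, {\it Ann. of Math.} (2) {\bf 181} (2015), 383--413.
\bibitem{Ma2} J. Maynard, Dense clusters of primes in subsets, {\it Compos. Math.} {\bf 152} (2016), 1517--1554.
\bibitem{Mo} P. Moree, Inverse cyclotomic polynomials, {\it J. Number Theory} {\bf 129} (2009), 667--680. Preprint title: Reciprocal cyclotomic polynomials.
\end{thebibliography}
\end{document}
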